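\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ep}{\epsilon}
\newcommand{\Sq}{{\rm Sq}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ti}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Restricted deformations via the generic fibre]{Restricted Infinitesimal Deformations of Simple Lie Algebras via the Generic Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viviani's description of the restricted infinitesimal deformations
of the restricted simple Lie algebras in characteristic $p\geq 5$. Like the original proof, it
starts from the known ordinary second cohomology. It needs no information on outer derivations,
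and it replaces the case-by-case evaluation of Hochschild's obstruction on basis elements by
one specialization lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 5$. By the work of Block,
Wilson, Premet and Strade (see \cite{STR}), a finite-dimensional \emph{restricted simple Lie
algebra} over $F$ is either classical, or a member of one of the Cartan type families $W(n)$,
$S(n)$, $K(n)$, $H(n)$, or, when $p=5$, the Melikian algebra $M$.

For such an algebra $\g$, the group $H^2(\g,\g)$ classifies the first order deformations of the
bracket. Those to which the $[p]$-map extends, the \emph{restricted infinitesimal deformations},
form a subspace $H^2_*(\g,\g)$. Both spaces vanish for the classical algebras, by Rudakov's
rigidity theorem \cite{RUD}. In the other cases $H^2_*(\g,\g)$ was determined by Viviani
\cite{VIV}. Our purpose is to give a simpler proof of his five theorems, whose notation is
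explained in the body of the paper.

\begin{theorem}\label{W-thm}
For the Witt-Jacobson algebra $W(n)$, $n\geq 1$,
$$H_*^2(W(n),W(n))=H^2(W(n),W(n))=\bigoplus_{i=1}^n \langle \Sq(D_i)\rangle_F.$$
\end{theorem}

\begin{theorem}\label{S-thm}
For the special algebra $S(n)$, $n\geq 3$,
$$H_*^2(S(n),S(n))=\bigoplus_{i=1}^n \langle \Sq(D_i)\rangle_F.$$
\end{theorem}

\begin{theorem}\label{K-thm}
For the contact algebra $K(n)$, $n=2m+1\geq 3$,
$$H_*^2(K(n),K(n))=H^2(K(n),K(n))=\bigoplus_{i=1}^{2m} \langle \Sq(x_i)\rangle_F\oplus
\langle \Sq(1)\rangle_F.$$
\end{theorem}

\begin{theorem}\label{H-thm}
For the Hamiltonian algebra $H(n)$, $n=2m\geq 2$,
$$H_*^2(H(n),H(n))=\bigoplus_{i=1}^n \langle \Sq(x_i)\rangle_F\oplus\langle\Phi\rangle_F,$$
where
$$\Phi(x^a,x^b)=\sum_{\substack{\delta\leq a,\,\wh b\\ |\delta|=3}}
\binom{a}{\delta}\binom{b}{\wh\delta}\sigma(\delta)\,\delta!\,x^{a+b-\delta-\wh\delta}.$$
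\end{theorem}

\begin{theorem}\label{M-thm}
For the Melikian algebra $M$ in characteristic $5$,
$$H_*^2(M,M)=H^2(M,M)=\langle \Sq(1)\rangle_F\oplus\bigoplus_{i=1}^2\langle \Sq(D_i)\rangle_F
\oplus\bigoplus_{i=1}^2\langle \Sq(\ti{D_i})\rangle_F.$$
\end{theorem}

We start where \cite{VIV} starts, from Hochschild's exact sequence and the bases of the ordinary
groups $H^2(\g,\g)$ published in \cite{VIV1,VIV2,VIV3}. We quote these results and do not reprove
them. The problem is then to decide which ordinary classes are restricted. In \cite{VIV} this is
done with the help of the classification of the derivations of each algebra. That classification
settles $W(n)$ and $M$ at once. For each of $S(n)$, $K(n)$ and $H(n)$ it is turned into a
criterion for a derivation to be inner, which is checked on Hochschild's obstruction, cocycle by
cocycle and monomial by monomial.

We use neither the classification of derivations nor these criteria. Instead, we note that the
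leading term of a formal deformation is restricted whenever its generic fibre is restricted.
Every square $\Sq(\gamma)$ is the leading term of a deformation whose generic fibre is a scalar
extension of $\g$. The cocycle $\Phi$ is the leading term of a deformation whose generic fibre
comes from an associative algebra. So all the cocycles in the theorems are restricted for the
same reason. The other classes are excluded by their values on pairs of elements of degree $-1$.

The constructions involved are known. Our specialization lemma is an elementary counterpart of
Bouillet's theorem \cite[Section 3.1]{BOU} that the restrictable locus is closed in a family of
Lie algebras with flat centre. The link between squares and truncated exponentials is due to
Gerstenhaber \cite{GER}; in characteristic $2$ it underlies the semitrivial deformations of
\cite[Section 2.3]{BLLS}. The deformation we use for $\Phi$ is the Moyal quantization, and the
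idea of obtaining a $[p]$-map from a quantization appears in Bezrukavnikov-Kaledin \cite{BK} and
Bao-Ye-Zhang \cite[Section 7]{BYZ}. What we add is their application to $H^2_*(\g,\g)$.

Section 2 contains the general arguments. Sections 3 to 7 apply them to the five types of
algebras in turn.

\section{Preliminaries}

In this section $\g$ is any finite-dimensional restricted Lie algebra over $F$ with zero centre.

\subsection{Ordinary and restricted cohomology}

For a $2$-cocycle $\psi$ with values in $\g$ and for $x\in\g$, put
\begin{equation}\label{H-map}
H_\psi(x)=\sum_{j=0}^{p-1}(\ad x)^j\circ\psi(x,-)\circ(\ad x)^{p-1-j}-\psi(x^{[p]},-).
\end{equation}
As the centre is zero, Hochschild's six-term sequence \cite{HOC} gives an exact sequence
$$0\to H^2_*(\g,\g)\to H^2(\g,\g)\stackrel{H}{\longrightarrow}{\rm Hom}_{Fr}(\g,H^1(\g,\g)),$$
whose last term is the space of $p$-semilinear maps. Thus the class of $\psi$ lies in
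$H^2_*(\g,\g)$ exactly when $H_\psi(x)$ is an inner derivation for every $x\in\g$. We then call
$\psi$ \emph{restricted}. We need one sufficient condition and one necessary condition for this.

\begin{lem}\label{generic}
Let $[\,,]_t$ be an $F[[t]]$-bilinear Lie bracket on $\g[[t]]$ such that, for some $r\geq 1$,
$$[x,y]_t\equiv[x,y]+t^r\psi(x,y)\pmod{t^{r+1}}\qquad(x,y\in\g).$$
Suppose that in the generic fibre $(\g((t)),[\,,]_t)$ the $p$-th power of every inner derivation
is inner. Then the cocycle $\psi$ is restricted.
\end{lem}

\begin{proof}
Write $\ad_t x=[x,-]_t$. For $x\in\g$ we have $\ad_t x\equiv\ad x+t^r\psi(x,-)$ modulo $t^{r+1}$.
Expanding the $p$-th power gives
$$(\ad_t x)^p-\ad_t(x^{[p]})\equiv t^rH_\psi(x)\pmod{t^{r+1}}.$$
By hypothesis, the left side equals $\ad_t z$ for a Laurent series $z=\sum_k t^kz_k$ with
$z_k\in\g$. If $t^kz_k$ is the lowest non-zero term of $z$, then $t^k\ad z_k$ is the lowest
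non-zero term of $\ad_t z$, because $\g$ has zero centre. Hence $z_k=0$ for $k<r$, and
$H_\psi(x)=\ad z_r$.
\end{proof}

\begin{lem}\label{test}
Let $\psi$ be a restricted cocycle. If $[x,y]=0$ and $x^{[p]}=0$, then
$$(\ad x)^{p-1}\psi(x,y)\in[y,\g].$$
\end{lem}

\begin{proof}
By \eqref{H-map}, this element is the value at $y$ of the inner derivation $H_\psi(x)$.
\end{proof}

\subsection{Squaring operation}

The square of a derivation $\gamma$ of $\g$ is the cocycle
$$\Sq(\gamma)(x,y)=\sum_{i=1}^{p-1}\frac{[\gamma^i(x),\gamma^{p-i}(y)]}{i!\,(p-i)!}.$$
For $z\in\g$ we abbreviate $\Sq(\ad z)$ to $\Sq(z)$.

\begin{prop}\label{squares}
For every derivation $\gamma$ of $\g$, the cocycle $\Sq(\gamma)$ is restricted.
\end{prop}

\begin{proof}
The operator $E=\sum_{i=0}^{p-1}t^i\gamma^i/i!$ on $\g[[t]]$ is the identity modulo $t$, so it is
invertible. By the Leibniz rule,
$$[Ex,Ey]\equiv E[x,y]+t^p\,\Sq(\gamma)(x,y)\pmod{t^{p+1}}.$$
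The Lie bracket $[x,y]_t=E^{-1}[Ex,Ey]$ is therefore congruent to $[x,y]+t^p\,\Sq(\gamma)(x,y)$
modulo $t^{p+1}$. Its generic fibre is isomorphic, through $E$, to $\g\otimes_F F((t))$. A scalar
extension of a restricted Lie algebra is restricted, so Lemma \ref{generic} applies.
\end{proof}

\section{The Witt-Jacobson algebra}

Our notation for the Cartan type algebras is that of \cite{VIV}; their basic properties can be
found in \cite[Chapter 4]{FS}. Put $A(n)=F[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ and
$D_i=\partial/\partial x_i$. For multi-indices of non-negative integers, the symbols $x^a$, $D^a$,
$|a|$, $a!$ and $\binom ab$ have their usual meaning, and $a\leq b$ is meant componentwise. We
write $\ep_i$ for the $i$-th unit vector and set $\tau=(p-1,\dots,p-1)$. Note that $D_i^p=0$, that
$D_i^{p-1}(x_i^{p-1})=-1$, and that
\begin{equation}\label{image}
D_iA(n)\ \text{ is spanned by the monomials }x^a\text{ with }a_i<p-1.
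\end{equation}
The Witt-Jacobson algebra is $W(n)={\rm Der}_FA(n)=\bigoplus_iA(n)D_i$.

\begin{proof}[Proof of Theorem \ref{W-thm}]
By \cite[Theorem 1.1]{VIV1}, the classes $\Sq(D_1),\dots,\Sq(D_n)$ form a basis of
$H^2(W(n),W(n))$. They are restricted by Proposition \ref{squares}.
\end{proof}

\section{The special algebra}

For $n\geq 3$, the special algebra $S(n)\subset W(n)$ is spanned by the elements
$$D_{ij}(f)=D_j(f)D_i-D_i(f)D_j\qquad(f\in A(n),\ i<j).$$
By \cite[Theorem 1.2]{VIV1}, a basis of $H^2(S(n),S(n))$ consists of $\Sq(D_1),\dots,\Sq(D_n)$ and
one further cocycle $\Theta$, which satisfies $\Theta(D_i,D_j)=D_{ij}(x^\tau)$.

\begin{proof}[Proof of Theorem \ref{S-thm}]
In view of Proposition \ref{squares}, it suffices to show that $\Theta$ is not restricted. Put
$w=x_2^{p-1}\cdots x_n^{p-1}$. Since $\ad D_1$ differentiates the coefficients of a vector field,
$$(\ad D_1)^{p-1}\Theta(D_1,D_2)=D_{12}(D_1^{p-1}x^\tau)=-D_2(w)D_1.$$
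If $\Theta$ were restricted, Lemma \ref{test} would give $\sum_if_iD_i\in S(n)$ with
$D_2(f_1)=-D_2(w)$, so the monomial $w$ would occur in $f_1$. But the form of the elements
$D_{ij}(f)$ shows that $f_1\in\sum_{j\geq2}D_jA(n)$, and by \eqref{image} no element of this space
involves $w$.
\end{proof}

\section{The contact algebra}

For $1\leq i\leq m$ put $i'=i+m$, $(i+m)'=i$, $\sigma(i)=1$ and $\sigma(i+m)=-1$. The Poisson
bracket in the first $2m$ variables is
$$\{f,g\}=\sum_{i=1}^{2m}\sigma(i)D_i(f)D_{i'}(g).$$
Let $n=2m+1$ and $\deg x^a=|a|+a_n-2$. The contact algebra $K(n)$ is the derived algebra of $A(n)$
for the bracket
$$[x^a,x^b]=\{x^a,x^b\}+(a_n\deg x^b-b_n\deg x^a)\,x^{a+b-\ep_n}.$$

\begin{proof}[Proof of Theorem \ref{K-thm}]
By \cite[Theorem 1.1]{VIV2}, the classes $\Sq(x_1),\dots,\Sq(x_{2m})$ and $\Sq(1)$ form a basis of
$H^2(K(n),K(n))$. They are restricted by Proposition \ref{squares}.
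\end{proof}

\section{The Hamiltonian algebra}

Let $n=2m$ and $C=\sum_iD_iA(n)$. By \eqref{image}, $C$ is spanned by the monomials other than
$x^\tau$. The Hamiltonian algebra is $H(n)=C/F\cdot1$, with the Poisson bracket. In it we have
\begin{equation}\label{linear}
\ad x_i=\sigma(i)D_{i'},\qquad x_i^{[p]}=0,\qquad[x_i,x_j]=0.
\end{equation}
For a multi-index $\delta$, set $\wh\delta_i=\delta_{i'}$ and
$\sigma(\delta)=\prod_i\sigma(i)^{\delta_i}$. Since
$D^\delta x^a=\delta!\binom a\delta x^{a-\delta}$, the cocycle of Theorem \ref{H-thm} can be
written as
$$\Phi(f,g)=\sum_{|\delta|=3}\frac{\sigma(\delta)}{\delta!}\,D^\delta(f)\,D^{\wh\delta}(g).$$

The ordinary cohomology is given by \cite[Theorem 1.2]{VIV2} (restated in \cite[Section 6]{VIV}).
A basis of $H^2(H(n),H(n))$ consists of $\Sq(x_1),\dots,\Sq(x_n)$, $\Phi$ and, only when $n\geq4$,
further cocycles $\Pi_{ij}$ for $1\leq i<j\leq n$. (There $\Pi_{ii'}$ is called $\Pi_i$.) From the
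formulas defining the $\Pi_{ij}$ we need only their values on the variables: for $k<l$,
\begin{equation}\label{Pi}
\Pi_{ij}(x_k,x_l)=
\begin{cases}
x_{k'}^{p-1}x_{l'}^{p-1}&\text{if }(i,j)=(k,l),\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{prop}\label{moyal}
The cocycle $\Phi$ is restricted.
\end{prop}

\begin{proof}
Give $B=A(n)((t))$ the Moyal product
$$f*g=\sum_{\delta\leq\tau}t^{|\delta|}\,\frac{\sigma(\delta)}{\delta!}\,
D^\delta(f)\,D^{\wh\delta}(g),$$
which has unit $1$. It is associative: by the Leibniz rule and $D_i^p=0$, both $(f*g)*h$ and
$f*(g*h)$ are equal to
$$\sum_{a,b,c\leq\tau}t^{|a+b+c|}\,\frac{\sigma(a+b+c)}{a!\,b!\,c!}\,
D^{a+b}(f)\,D^{\wh a+c}(g)\,D^{\wh b+\wh c}(h).$$
As $\sigma(\wh\delta)=(-1)^{|\delta|}\sigma(\delta)$, exchanging $f$ and $g$ multiplies the part
of $f*g$ with $|\delta|=k$ by $(-1)^k$. Hence the Lie bracket $[f,g]_t=(f*g-g*f)/2t$ satisfies
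\begin{equation}\label{expansion}
[f,g]_t\equiv\{f,g\}+t^2\Phi(f,g)\pmod{t^3}\qquad(f,g\in A(n)).
\end{equation}

The span $[B,B]$ of the commutators is $C((t))$. It contains $C((t))$ because
$[x_i,g]_t=\sigma(i)D_{i'}(g)$. Conversely, integration by parts gives, modulo $C((t))$,
$$D^\delta(f)D^{\wh\delta}(g)\equiv(-1)^{|\delta|}fD^{\delta+\wh\delta}(g)\equiv
D^{\wh\delta}(f)D^\delta(g),$$
so that $f*g\equiv g*f$. It follows that $[\,,]_t$ induces a Lie bracket on
$H(n)[[t]]=C[[t]]/F[[t]]$, with generic fibre $[B,B]/F((t))$.

It is a classical fact, due to Brauer, that the span of the commutators in an associative algebra
of characteristic $p$ is closed under $p$-th powers. Indeed, the $p$-th power is additive modulo
commutators, and $(uv)^p-(vu)^p$ is the commutator of $u$ and $(vu)^{p-1}v$. So if $f\in[B,B]$,
then its $p$-th power $f^{*p}$ in $B$ lies in $[B,B]$. Since left and right multiplication by $f$
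commute,
$$(\ad_tf)^p=\ad_t\bigl((2t)^{1-p}f^{*p}\bigr).$$
The generic fibre thus satisfies the hypothesis of Lemma \ref{generic}, and we conclude by
\eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H-thm}]
The cocycles $\Sq(x_i)$ and $\Phi$ are restricted by Propositions \ref{squares} and \ref{moyal}.
It remains to show, for $n\geq4$, that a restricted cocycle $\psi=\sum_{i<j}c_{ij}\Pi_{ij}$ is
zero. For $k<l$, equations \eqref{linear} and \eqref{Pi} give
$$(\ad x_k)^{p-1}\psi(x_k,x_l)=c_{kl}\,D_{k'}^{p-1}\bigl(x_{k'}^{p-1}x_{l'}^{p-1}\bigr)
=-c_{kl}\,x_{l'}^{p-1}.$$
By Lemma \ref{test}, this element lies in $[x_l,H(n)]$, hence in $D_{l'}A(n)$ modulo constants.
By \eqref{image}, this forces $c_{kl}=0$.
\end{proof}

\section{The Melikian algebra}

Let $p=5$. The Melikian algebra is a restricted simple Lie algebra with underlying space
$M=A(2)\oplus W(2)\oplus\ti{W(2)}$, where $D\mapsto\ti D$ identifies $W(2)$ with the last summand.
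Its bracket, which we do not need, is given in \cite[Section 4.3]{STR}.

\begin{proof}[Proof of Theorem \ref{M-thm}]
By \cite[Theorem 1.1]{VIV3}, the squares of $1$, $D_1$, $D_2$, $\ti{D_1}$ and $\ti{D_2}$ form a
basis of $H^2(M,M)$. They are restricted by Proposition \ref{squares}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BYZ} Y.-H. Bao, Y. Ye and J. J. Zhang: \emph{Restricted Poisson algebras}.
arXiv:1607.05958.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin: \emph{Fedosov quantization in positive
characteristic}. J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem{BLLS} S. Bouarroudj, A. Lebedev, D. Leites and I. Shchepochkina: \emph{Lie algebra
deformations in characteristic $2$}. arXiv:1301.2781.

\bibitem{BOU} A. Bouillet: \emph{Moduli of Lie $p$-algebras}. arXiv:2205.00737.

\bibitem{GER} M. Gerstenhaber: \emph{On the deformation of rings and algebras}. Ann. of Math. 79
(1964), 59--103.

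\bibitem{HOC} G. Hochschild: \emph{Cohomology of restricted Lie algebras}. Amer. J. Math. 76
(1954), 555--580.

\bibitem{RUD} A. N. Rudakov: \emph{Deformations of simple Lie algebras}. Math. USSR-Izv. 5 (1971),
1120--1126.

\bibitem{STR} H. Strade: \emph{Simple Lie algebras over fields of positive characteristic I:
Structure theory}. De Gruyter, Berlin, 2004.

\bibitem{FS} H. Strade and R. Farnsteiner: \emph{Modular Lie algebras and their representations}.
Marcel Dekker, New York, 1988.

\bibitem{VIV1} F. Viviani: \emph{Infinitesimal deformations of restricted simple Lie algebras I}.
J. Algebra 320 (2008); arXiv:math/0612861.

\bibitem{VIV2} F. Viviani: \emph{Infinitesimal deformations of restricted simple Lie algebras II}.
J. Pure Appl. Algebra 213 (2009); arXiv:math/0702499.

\bibitem{VIV3} F. Viviani: \emph{Deformations of the restricted Melikian Lie algebra}.
Comm. Algebra 37 (2009); arXiv:math/0702594.

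\bibitem{VIV} F. Viviani: \emph{Restricted infinitesimal deformations of restricted simple Lie
algebras}. arXiv:0705.0821.

\end{thebibliography}

\end{document}
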